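\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ts}{\mathfrak{t}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\goodp}{\text{good}^+}

\title[Hart-Shelah frames from Kuratowski's theorem]{Frames in the Hart-Shelah
example from Kuratowski's characterization of the alephs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boney and Vasey showed that the Hart-Shelah class $\K^n$ has a unique type-full
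good $\aleph_k$-frame for each $k \le n-3$, that it is successful for $k < n-3$,
and that weak success and type-shortness both fail at $\aleph_{n-3}$. We give a
short, self-contained proof. It consists in deciding when disjoint amalgams are
unique, which comes down to Kuratowski's characterization of the alephs.

The remaining clause of their main theorem, on tameness and shortness below
$\aleph_{n-3}$, is false as stated when $n \ge 4$. We give a counterexample, and
prove the clause for finite tuples and for tuples that enumerate models.
\end{abstract}

\maketitle

\section{Introduction}

A good $\lambda$-frame \cite[Chapter II]{She09} equips the models of size
$\lambda$ in an abstract elementary class (AEC) with a forking notion like that
of a superstable theory. Shelah carries such a frame up to $\lambda^+$ under two
hypotheses. The frame should have enough uniqueness triples (it is then
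\emph{weakly successful}), and an ordering built from these triples should be
smooth (it is then \emph{successful}).

The first known failure of weak success occurs in the example of Hart and Shelah
\cite{HS90}. For $n \in [3,\omega)$, this is an AEC $\K^n$ whose categoricity
cardinals are $\aleph_0, \dots, \aleph_{n-2}$. Baldwin and Kolesnikov \cite{BK09}
proved disjoint amalgamation for it and determined where it is stable and tame.
Boney \cite[10.2]{Bon14a} found a good $\aleph_k$-frame for each $k \le n-3$,
whose basic types are the types of new indices. Boney and Vasey
\cite[Theorem 1.2]{BV18} then extended these frames to all types and decided which
of them are successful.

Their proof has two layers. The concrete one is the Baldwin--Kolesnikov theory of
higher amalgamation of solutions. The abstract one derives superstability and
symmetry from categoricity, builds frames from nonsplitting (with a separate
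construction at $\aleph_0$), and applies Jarden's criterion for success, Shelah's
theorem on type-full extensions, and the canonicity of frames. We use none of
these results. We prove:

\begin{theorem}\label{main}
Let $n \in [3,\omega)$.
\begin{enumerate}
\item Let $M \in \K^n_{\le \aleph_{n-3}}$, let $\alpha < \aleph_{n-3}$, and let
$p, q \in \gS^\alpha(M)$ be distinct.
  \begin{enumerate}
  \item There is $B \subseteq M$ of size less than $\aleph_0 + |\alpha|^+$ with
  $p \rest B \ne q \rest B$.
  \item Suppose that $\alpha$ is finite, or that $p$ is the type of a tuple
  enumerating a model (or any full substructure of a model). Then
  $p^J \rest B \ne q^J \rest B$ for some finite $J \subseteq \alpha$ and finite
  $B \subseteq M$.
  \end{enumerate}
\item $\K^n$ is not $(<\aleph_{n-3}, \aleph_{n-3})$-type short over
$\aleph_{n-3}$-sized models, even for tuples enumerating models.
\item For each $k \le n-3$, there is exactly one type-full good $\aleph_k$-frame
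on $\K^n$, and it is $\goodp$.
  \begin{enumerate}
  \item If $k < n-3$, it is successful.
  \item If $k = n-3$, it has no uniqueness triples, so it is not weakly
  successful.
  \end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Clause (1) is Theorem \ref{local} and clause (2) is Theorem \ref{not-short}.
Clause (3) combines Theorems \ref{frame}, \ref{canon}, \ref{triples},
\ref{successful} and \ref{goodplus}.
\end{proof}

Clauses (2) and (3) contain the corresponding clauses of \cite[Theorem 1.2]{BV18}
in full. Clause (1) there states that $\K^n$ is $(<\aleph_0,<\aleph_{n-3})$-type
short over models of size at most $\aleph_{n-3}$, and
$(<\aleph_0,\le\aleph_{n-3})$-tame for $(<\aleph_{n-3})$-length types. For $n=3$
this concerns only finite tuples, and our clause (1) gives all of it. For
$n \ge 4$ our clause (1) is weaker. This cannot be avoided, because \emph{both
halves of the original clause are then false}: Theorem \ref{counter} exhibits two
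types of length $\omega$ over a countable model that refute them.

The method is as follows. After a point is chosen in each stalk, an embedding
between models is a solution to a system of linear equations over $\Z_2$. Each of
the unknowns we need appears in just one equation. The only difficulty is that
the unknowns come in groups, and only finitely many in each group may be nonzero.
We must therefore assign equations to groups in a finite-to-one way, and the
theorem of Sierpi\'nski and Kuratowski \cite{Sie51, Kur51} says when this is
possible. One half of that theorem makes disjoint amalgams unique when one side
is smaller than $\aleph_{n-3}$ (Theorem \ref{unique}). The other half makes them
non-unique at $\aleph_{n-3}$ (Theorem \ref{nonunique}). The frame can then be
written down and checked by hand, in the same way for every $k$.

Several ideas are taken from earlier work. Full substructures, disjoint
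amalgamation, tameness for finite tuples, and the passage from choices of points
to isomorphisms are in \cite{BK09}. Lemma \ref{extension} replaces the
amalgamation of solutions proved there, and Theorem \ref{nonunique} plays the role
of the counterexamples in \cite[Section 6]{BK09}. Our sections and twists
correspond to the choices and correction functions of Shelah and Villaveces
\cite{SV21}. The link between uniqueness triples and amalgamation of solutions,
the fact that disjointness implies $\NF$, and the use of supports to describe
forking in the group sort are due to Boney and Vasey
\cite[Sections 5--7]{BV18}. Free sets of Kuratowski's kind have been used for
other infinitary examples at the $\aleph_m$ in \cite{LS93, BKL17}.

The reader needs only the definitions of an AEC and of a Galois type
\cite{Bal09}.

\section{Preliminaries: Types and frames}

In this section $\K$ is an AEC with amalgamation and $\le$ is its ordering. For a
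common subset $B$ of $N$ and $N'$, we have
$\gtp(\bar a/B;N) = \gtp(\bar a'/B;N')$ exactly when some embedding of $N$ into
an extension of $N'$ fixes $B$ pointwise and takes $\bar a$ to $\bar a'$. If $p$
has length $\alpha$ and $J \subseteq \alpha$, then $p^J$ is the type of the
subtuple indexed by $J$.

\begin{defin}[{\cite[2.1]{BV18}}]
$\K$ is \emph{$(<\kappa,\lambda)$-tame for $\mu$-length types} if any distinct
$p,q \in \gS^\mu(M)$, with $M \in \K_\lambda$, differ over a subset of $M$ of
size less than $\kappa$. It is \emph{$(<\kappa,\mu)$-type short over
$\lambda$-sized models} if any such $p,q$ satisfy $p^J \ne q^J$ for some $J$ of
size less than $\kappa$.
\end{defin}

In the next two definitions, all models are in $\K_\lambda$ and all chains are
increasing and continuous.

\begin{defin}[{\cite[II.2.1]{She09}, in the form of \cite[2.7]{BV18}}]
Suppose that $\lambda \ge \operatorname{LS}(\K)$, that $\K$ is stable in
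$\lambda$, and that $\K_\lambda$ is nonempty with joint embedding and no maximal
models. A \emph{type-full good $\lambda$-frame} on $\K$ is an
isomorphism-invariant relation ``$p$ does not fork over $M_0$'', for $M_0 \le M$
and nonalgebraic $p \in \gS(M)$, with the following properties.
\begin{itemize}
\item \emph{Monotonicity.} If $p \in \gS(M)$ does not fork over $M_0$ and
$M_0 \le M_0' \le M' \le M$, then $p \rest M'$ does not fork over $M_0'$.
\item \emph{Extension} and \emph{uniqueness.} If $M_0 \le M$, each nonalgebraic
type over $M_0$ has exactly one extension to $M$ that does not fork over $M_0$.
\item \emph{Local character.} If $\seq{M_i : i \le \delta}$ is a chain with
$\delta < \lambda^+$ limit, each nonalgebraic $p \in \gS(M_\delta)$ does not fork
over some $M_i$ with $i < \delta$.
\item \emph{Continuity.} For such a chain and $p \in \gS(M_\delta)$, if
$p \rest M_i$ does not fork over $M_0$ for all $i < \delta$, then $p$ does not
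fork over $M_0$.
\item \emph{Symmetry.} If $M_0 \le M_1 \le N$, $a_1 \in M_1 \setminus M_0$, and
$\gtp(a_2/M_1;N)$ does not fork over $M_0$, then there are $N' \ge N$ and
$M_0 \le M_2 \le N'$ such that $a_2 \in M_2$ and $\gtp(a_1/M_2;N')$ does not fork
over $M_0$.
\end{itemize}
\end{defin}

\begin{defin}[\cite{She09, JS13}; see {\cite[Section 2]{BV18}}]\label{succ-def}
Let $\s$ be a type-full good $\lambda$-frame on $\K$, with $\K$ categorical in
$\lambda$.
\begin{enumerate}
\item Let $M \le N$ and $a \in N \setminus M$. Then $(a,M,N)$ is a
\emph{uniqueness triple} if for each $M_1 \ge M$ there is, up to equivalence,
exactly one amalgam of $N$ and $M_1$ over $M$ in which the type of $a$ over $M_1$
does not fork over $M$. Two amalgams are \emph{equivalent} if they have
embeddings into a common model that agree on $N$ and on $M_1$.
\item $\s$ is \emph{weakly successful} if every nonalgebraic type is
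$\gtp(a/M;N)$ for a uniqueness triple $(a,M,N)$.
\item Let $M_0 \le M_\ell \le M_3$ for $\ell = 1,2$. Then $\NF(M_0,M_1,M_2,M_3)$
holds if there are $\alpha < \lambda^+$, chains $N_{1,i} \le N_{2,i}$
($i \le \alpha$), and elements $d_i$ ($i < \alpha$) such that:
  \begin{itemize}
  \item $M_0 = N_{1,0}$, $M_1 \le N_{1,\alpha}$, $M_2 \le N_{2,0}$, and
  $M_3 \le N_{2,\alpha}$;
  \item each $(d_i,N_{1,i},N_{1,i+1})$ is a uniqueness triple;
  \item $\gtp(d_i/N_{2,i};N_{2,i+1})$ does not fork over $N_{1,i}$.
  \end{itemize}
\item\label{nf-order} For $P \le P'$ in $\K_{\lambda^+}$, write $P \le^{\NF} P'$
if $P$ and $P'$ are the unions of chains $\seq{P_i : i < \lambda^+}$ and
$\seq{P'_i : i < \lambda^+}$ with $\NF(P_i,P'_i,P_{i+1},P'_{i+1})$ for all $i$.
\item $\s$ is \emph{successful} if it is weakly successful and $\le^{\NF}$
satisfies the smoothness axiom of AECs on the saturated models of size
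$\lambda^+$.
\item\label{goodp-def} $\s$ is $\goodp$ if there are no chains $M_i \le N_i$
($i < \lambda^+$) with $\bigcup_i M_i$ saturated, nonalgebraic $p \in \gS(M_0)$,
and elements $a_{i+1} \in M_{i+2}$ such that, for every $i$,
$\gtp(a_{i+1}/M_{i+1};M_{i+2})$ is a nonforking extension of $p$ while
$\gtp(a_{i+1}/N_0;N_{i+2})$ is not.
\end{enumerate}
\end{defin}

\section{Preliminaries: Hart-Shelah in coordinates}

From now on, fix $n \in [3,\omega)$ and put $\theta := \aleph_{n-3}$. A
\emph{face} of an $(n+1)$-element set $s$ is an $n$-element subset of $s$. A
\emph{flag} is a pair $(s,v)$ where $v$ is a face of $s$. Once a flag $(s,v)$ is
given, $\sum_u$ denotes a sum over the $n$ faces $u \ne v$ of $s$.

\subsection{The class}

\begin{defin}
A \emph{premodel} $N$ consists of:
\begin{itemize}
\item a set $I = I(N)$ of \emph{indices}, and $K = [I]^n$ with the membership
relation;
\item the groups $H = \Z_2$ and $G = \bigoplus_{v \in K} \Z_2$, with the
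evaluation map (we write $e_v$ for the basis elements of $G$);
\item for each $u \in K$, \emph{stalks} $G^*_u$ and $H^*_u$ projecting to $u$, on
which $G$ and $H$ respectively act regularly;
\item a relation $Q$, symmetric in its first $n$ arguments. It can hold only of
tuples $((x_u)_u, y)$ where, for some flag $(s,v)$, $u$ runs over the faces of $s$
other than $v$, $x_u \in G^*_u$, and $y \in H^*_v$. Replacing such a tuple by
$((x_u+\gamma_u)_u, y+\epsilon)$ changes the truth value of $Q$ if and only if
$\epsilon + \sum_u \gamma_u(v) = 1$.
\end{itemize}
An \emph{embedding} consists of an injection $\pi$ on indices, the induced maps
on $K$, $H$ and $G$ (so $e_v \mapsto e_{\pi[v]}$), and equivariant maps from the
stalks over each $u$ to those over $\pi[u]$. It must preserve $Q$ and its
negation. We write $A \le N$, and call $A$ a \emph{full substructure} of $N$, if
the inclusion is an embedding. A \emph{model} is a premodel with $I$ infinite, and
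$\K^n$ is the class of models ordered by $\le$.
\end{defin}

This is the AEC of \cite[Section 3]{BV18}. The ordering is defined there as
$\mathbb{L}_{\omega_1,\omega}$-elementary substructure, which is the same
relation (see \cite{BK09} or Remark \ref{categ}). A model $N$ has size $|I(N)|$,
and a premodel with finitely many indices is finite.

\subsection{Sections and supports}

A \emph{section} of $N$ is an arbitrary choice of $x_u \in G^*_u$ and
$y_u \in H^*_u$ for all $u \in K$. Its \emph{twist} is the function $c$ on flags
with $c(s,v) = 0$ if $Q((x_u)_u,y_v)$ holds and $c(s,v) = 1$ otherwise. Thus $Q$
holds of $((x_u+\gamma_u)_u, y_v+\epsilon)$ if and only if
$c(s,v) = \epsilon + \sum_u \gamma_u(v)$. Read as a definition of $Q$, this shows
that every function from the flags of a set $I$ to $\Z_2$ is the twist of a
premodel, unique up to isomorphism.

It also describes the embeddings. Let $N$ and $N'$ be premodels with
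$I(N) \subseteq I(N')$, sections $(x,y)$ and $(x',y')$, and twists $c$ and $c'$.
An equivariant map that fixes the indices is specified by
\[
x_u \mapsto x'_u + \gamma_u, \qquad y_u \mapsto y'_u + \epsilon_u,
\]
with \emph{shifts} $\gamma_u \in G(N')$ and $\epsilon_u \in \Z_2$. It is an
embedding if and only if
\begin{equation}\label{eq}
c(s,v) + c'(s,v) = \epsilon_v + \sum\nolimits_u \gamma_u(v)
\quad\text{for every flag $(s,v)$ of $I(N)$.} \tag{$*$}
\end{equation}
The coordinate $\gamma_u(v)$ can occur only in the equation of the flag
$(u \cup v, v)$.

Given a section, each $a \in N$ has a finite \emph{support}
$\supp(a) \subseteq I$. For $i \in I$, $u \in K$, $\epsilon \in H$ and
$\gamma \in G$, it is defined by
\begin{gather*}
\supp(i) = \{i\}, \qquad \supp(\epsilon) = \emptyset, \qquad
\supp(u) = \supp(y_u+\epsilon) = u,\\
\supp(\gamma) = \bigcup\{v : \gamma(v) = 1\}, \qquad
\supp(x_u+\gamma) = u \cup \supp(\gamma).
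\end{gather*}
For $J \subseteq I$, the set $N \rest J := \{a : \supp(a) \subseteq J\}$ is a full
substructure with index set $J$. An embedding of $N \rest J$ is determined by its
values on $J$ and on the points $x_u,y_u$ with $u \subseteq J$.

A section is \emph{adapted} to $A \le N$ if it extends a section of $A$. In that
case $A = N \rest I(A)$. Any section of $A$ extends to $N$, so there is a section
adapted to all members of a given well-ordered chain of full substructures.

\subsection{Disjoint amalgams}\label{amalgams}

We call $A, M \le N$ \emph{disjoint over $B$} if $B \le A$, $B \le M$, and
$I(A) \cap I(M) = I(B)$. Extending a section of $B$ separately to $A$ and to $M$,
and then to $N$, gives a section adapted to all three. In particular
$A \cap M = B$.

Conversely, let premodels $A_j \ge B$ be given, renamed so that any two intersect
in $B$. Extend one section of $B$ to each $A_j$. The resulting twists agree where
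they overlap. Extend their union \emph{arbitrarily} to the remaining flags of
$\bigcup_j I(A_j)$, which we call \emph{mixed}. This gives a premodel in which the
$A_j$ are pairwise disjoint over $B$. Hence in every infinite cardinal $\K^n$ has
amalgamation, joint embedding (take $I(B) = \emptyset$), and no maximal models.

\subsection{The alephs}

The following is a form of the theorem of Sierpi\'nski and Kuratowski
\cite{Sie51, Kur51}. We include the proof.

\begin{lemma}\label{kur}
Let $X$ be a set and $m < \omega$.
\begin{enumerate}
\item If $|X| < \aleph_m$, there is a finite-to-one map
$\rho : [X]^{<\omega} \to [X]^{\le m}$ with $\rho(s) \subseteq s$ for all $s$.
\item If $|X| \ge \aleph_m$ and $F : [X]^m \to [X]^{<\omega}$, there is
$r \in [X]^{m+1}$ with $i \notin F(r \setminus \{i\})$ for all $i \in r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m = 0$, let $\rho$ be constantly $\emptyset$, and let $r = \{i\}$ with
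$i \notin F(\emptyset)$. We pass from $m$ to $m+1$.

(1) Well-order $X$ so that each $\{i : i \le b\}$ has size less than $\aleph_m$,
and let $\rho_b$ be the map given for this set by induction. Put
$\rho(\emptyset) = \emptyset$, and $\rho(s) = \{b\} \cup \rho_b(s)$ when
$b = \max s$. The value $\rho(s)$ determines $b$ and leaves at most two
possibilities for $\rho_b(s)$, so $\rho$ is finite-to-one.

(2) Take $Y \subseteq X$ of size $\aleph_m$, and take $b \in X \setminus Y$
outside $F(w)$ for all $w \in [Y]^{m+1}$. Apply the induction hypothesis to the
map $w \mapsto F(w \cup \{b\}) \cap Y$ on $[Y]^m$, and add $b$ to the resulting
set.
\end{proof}

\section{When disjoint amalgams are unique}

All the positive results come from one lemma.

\begin{lemma}\label{extension}
Let $N$ and $N'$ be premodels with $|I(N)| \le \theta$, and fix a section $(x,y)$
of $N$. Let $I_1, I_2 \subseteq I(N)$ with $|I_1| < \theta$. Suppose that a map
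$h$:
\begin{itemize}
\item sends $I(N)$ injectively into $I(N')$;
\item sends $x_u$ into $G^*_{h[u]}(N')$ and $y_u$ into $H^*_{h[u]}(N')$, for each
$u \in [I_1]^n \cup [I_2]^n$;
\item preserves the truth value of $Q((x_u)_u,y_v)$ at each flag $(s,v)$ with
$s \subseteq I_1$ or $s \subseteq I_2$.
\end{itemize}
Then some embedding of $N$ into $N'$ agrees with $h$ on $I(N)$ and on these points
$x_u,y_u$.
\end{lemma}
\begin{proof}
We may assume that $h$ is the identity on indices. Extend the given points
$h(x_u), h(y_u)$ to a section of $N'$. Let $E$ be the set of flags of $I(N)$ at
which the two twists differ. If $(s,v) \in E$, then $s \not\subseteq I_1$ and
$s \not\subseteq I_2$.

Well-order $I(N)$ so that $I_1$ is an initial segment and each $\{i : i \le b\}$
has size less than $\theta$. Let $\rho_b$ be given for this set by Lemma
\ref{kur}(1), with $m = n-3$. For $(s,v) \in E$, put $b := \max s$, so that
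$b \notin I_1$, and pick $a \in s \setminus I_2$. The set
\[
\rho_b(s) \cup \{a,b\}
\]
has at most $n-1$ elements, so at least two faces of $s$ contain it.
\emph{Assign} $(s,v)$ to one such face $u \ne v$. Then $u \not\subseteq I_1$ and
$u \not\subseteq I_2$.

Only finitely many flags are assigned to a given $u$, because for these flags
$b = \max u$ and $\rho_b(s) \subseteq u$. We may therefore define
\[
\gamma_u := \sum \{e_v : (s,v) \in E \text{ is assigned to } u\},
\qquad \epsilon_u := 0.
\]
For any flag $(s,v)$ and any face $u \ne v$ of $s$ we have $s = u \cup v$. So
$\gamma_u(v) = 1$ if and only if $(s,v)$ is in $E$ and is assigned to $u$. Hence
\eqref{eq} holds. The resulting embedding agrees with $h$, since $\gamma_u = 0$
for $u \in [I_1]^n \cup [I_2]^n$.
\end{proof}

\begin{remark}\label{categ}
Taking $I_1 = I_2 = \emptyset$ and $h$ a bijection of index sets shows that
$\K^n$ is categorical in each infinite $\lambda \le \theta$. Taking
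$I_1 = \emptyset$ and $N$ finite shows that the isomorphisms between finite full
substructures of two models form a back-and-forth system. So embeddings between
models are $\mathbb{L}_{\infty,\omega}$-elementary.
\end{remark}

\begin{theorem}\label{unique}
Let $B \le A$ and $B \le M$ be premodels with $M \in \K^n_{\le\theta}$, and let
$\bar a$ be a tuple from $A$ of length less than $\theta$. Then
$\gtp(f(\bar a)/M;N)$ is the same for all $N \ge M$ and all embeddings
$f : A \to N$ over $B$ such that $f[A]$ and $M$ are disjoint over $B$.
\end{theorem}
\begin{proof}
Let $(f,N)$ and $(f',N')$ be two such pairs. We may assume that $f$ is an
inclusion. Choose a section of $N$ adapted to $B$, $A$ and $M$. Let
$I_1 \subseteq I(A)$ be the union of the supports of the entries of $\bar a$, and
let $I_2 := I(M)$. Then $|I_1| < \theta$. By disjointness,
$h := f' \cup \mathrm{id}_M$ is a function and is injective on $I_1 \cup I_2$.
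Lemma \ref{extension} gives an embedding of $N \rest (I_1 \cup I_2)$ into $N'$
that agrees with $h$ on $N \rest I_1$ and on $M$. It fixes $M$ and takes $\bar a$
to $f'(\bar a)$.
\end{proof}

\begin{cor}\label{stationary}
Let $M \in \K^n_{\le\theta}$. For $\ell = 1,2$, let $A_\ell, M \le N_\ell$ be
disjoint over $B$, and let $\bar a_\ell$ be a tuple from $A_\ell$ of length less
than $\theta$. If $\gtp(\bar a_1/B;N_1) = \gtp(\bar a_2/B;N_2)$, then
$\gtp(\bar a_1/M;N_1) = \gtp(\bar a_2/M;N_2)$.
\end{cor}
\begin{proof}
Take embeddings $g_\ell : N_\ell \to C$ over $B$ with
$g_1(\bar a_1) = g_2(\bar a_2)$. After renaming $C$ over $B$, there is a model $P$
in which $C$ and $M$ are disjoint over $B$. Theorem \ref{unique}, applied to the
inclusion of $A_\ell$ and to $g_\ell \rest A_\ell$, gives
$\gtp(\bar a_\ell/M;N_\ell) = \gtp(g_\ell(\bar a_\ell)/M;P)$. The right-hand side
does not depend on $\ell$.
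\end{proof}

At $\theta$ itself, uniqueness fails for every pair of proper extensions.

\begin{theorem}\label{nonunique}
Let $M_1, M_2 \in \K^n_\theta$ be proper extensions of $M \in \K^n_\theta$ with
$M_1 \cap M_2 = M$. There are $N^0, N^1 \in \K^n_\theta$, in each of which $M_1$
and $M_2$ are disjoint over $M$, such that no embedding of $N^1$ into an extension
of $N^0$ fixes $M_1 \cup M_2$.
\end{theorem}
\begin{proof}
Fix $a \in I(M_1) \setminus I(M)$, $b \in I(M_2) \setminus I(M)$, and distinct
$j_0, j_1 \in I(M)$. Build $N^0$ and $N^1$ as in Section \ref{amalgams}, from the
same sections of $M_1$ and $M_2$. For $N^0$, give every mixed flag the twist $0$.
For $N^1$, give a mixed flag $(s,v)$ the twist $1$ exactly when
$s \setminus v = \{j_1\}$.

Suppose that there is an embedding as in the statement. It fixes all indices, so
it has shifts $\gamma_u, \epsilon_u$ satisfying \eqref{eq}. Moreover
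$\gamma_u = 0$ whenever $u \subseteq I(M_1)$ or $u \subseteq I(M_2)$. Put
$X := I(M) \setminus \{j_0,j_1\}$, and for $w \in [X]^{n-3}$ put
\[
F(w) := X \cap \bigl( \supp(\gamma_{w \cup \{a,b,j_0\}}) \cup
\supp(\gamma_{w \cup \{a,b,j_1\}}) \bigr).
\]
Let $r \in [X]^{n-2}$ be given by Lemma \ref{kur}(2), and let
$v := r \cup \{a,b\}$.

Fix $\ell < 2$ and consider the mixed flag $(s,v)$ with $s = v \cup \{j_\ell\}$.
The faces $s \setminus \{a\}$ and $s \setminus \{b\}$ have shift $0$. Every other
face $u \ne v$ is $s \setminus \{i\}$ for some $i \in r$. Here $i \in v$, while
$i \notin \supp(\gamma_u)$ by the choice of $r$, so $\gamma_u(v) = 0$. Thus
\eqref{eq} at this flag reads $\ell = \epsilon_v$. This cannot hold for both
values of $\ell$.
\end{proof}

\section{Tameness and shortness}

We first prove clauses (1) and (2) of Theorem \ref{main}.

\begin{theorem}\label{local}
Let $M \in \K^n_{\le\theta}$, $\alpha < \theta$, and $p,q \in \gS^\alpha(M)$.
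Each of the following implies $p = q$.
\begin{enumerate}
\item $p \rest B = q \rest B$ for all $B \subseteq M$ of size less than
$\aleph_0 + |\alpha|^+$.
\item $p^J \rest B = q^J \rest B$ for all finite $J \subseteq \alpha$ and
$B \subseteq M$, and either $\alpha$ is finite or $p$ is the type of a tuple
enumerating a full substructure.
\end{enumerate}
\end{theorem}
\begin{proof}
By amalgamation, $p$ and $q$ are realized by tuples $\bar a$ and $\bar a'$ in one
model $N \ge M$.

(1) Take a section adapted to $M$, and let $S$ be the union of the supports of the
entries of $\bar a$ and $\bar a'$. Then $N \rest S$ contains both tuples and is
disjoint from $M$ over $B := N \rest (S \cap I(M))$. Since
$|B| < \aleph_0 + |\alpha|^+$, Corollary \ref{stationary} gives $p = q$.

(2) The case of finite $\alpha$ follows from (1). So let $\bar a$ enumerate
$A \le N$, and put $D := A \cup M$. By hypothesis, the identity on $M$ and
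$\bar a \mapsto \bar a'$ combine into a map $f : D \to N$. Also, for each finite
$F \subseteq D$, some embedding $g_F$ of $N$ into an extension of $N$ agrees with
$f$ on $F$. Choose a section adapted to $M$, with $x_u,y_u \in A$ for all
$u \in [I(A)]^n \setminus [I(M)]^n$. Let $S := \bigcup_{d \in D} \supp(d)$. This
set includes $I(A) \cup I(M)$ and has size at most $\theta$.

Let $d \in D$. Once $F$ contains $d$, and also $x_u$ in case $d \in G^*_u$, the
set $g_F[\supp(d)]$ is a finite subset of $I(N)$ that does not depend on $F$.
Indeed it can be read off from $f(d)$, together with $g_F(\gamma) = f(d) - f(x_u)$
in case $d = x_u + \gamma$. Fix an ultrafilter on $[D]^{<\omega}$ that contains
$\{F : d \in F\}$ for each $d \in D$. Then for each $i \in S$, $g_F(i)$ has a
single value $h(i) \in I(N)$ for almost all $F$. For $u \in [I(A)]^n \cup [I(M)]^n$,
put $h(x_u) := f(x_u)$ and $h(y_u) := f(y_u)$.

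On any finite part of its domain, $h$ agrees with almost all $g_F$. So Lemma
\ref{extension} applies with $I_1 = I(A)$ and $I_2 = I(M)$, and $h$ extends to an
embedding $g : N \rest S \to N$. The value of an embedding at $d \in D$ is
determined by its values at finitely many elements of the domain of $h$. Hence
$g(d) = g_F(d) = f(d)$ for almost all $F$. Thus $g$ fixes $M$ and takes $\bar a$
to $\bar a'$.
\end{proof}

\begin{theorem}\label{not-short}
$\K^n$ is not $(<\theta,\theta)$-type short over $\theta$-sized models, even for
tuples enumerating models.
\end{theorem}
\begin{proof}
In the situation of Theorem \ref{nonunique}, let $\bar a$ enumerate $M_1$ in order
type $\theta$. Then $\gtp(\bar a/M_2;N^0) \ne \gtp(\bar a/M_2;N^1)$. By Theorem
\ref{unique}, each subtuple of length less than $\theta$ has the same type over
$M_2$ in $N^0$ and in $N^1$.
\end{proof}

We now show that Theorem \ref{local}(2) fails for arbitrary infinite tuples. The
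example uses only the description \eqref{eq} of embeddings.

\begin{theorem}\label{counter}
There are a countable $M \in \K^n$ and distinct $p,q \in \gS^\omega(M)$ such that
$p^J = q^J$ for all finite $J \subseteq \omega$, and $p \rest B = q \rest B$ for
all finite $B \subseteq M$. Consequently, both halves of clause (1) of
\cite[Theorem 1.2]{BV18} fail for every $n \ge 4$.
\end{theorem}
\begin{proof}
Let $N$ be a countable model with a section $(x,y)$. Fix $a \in I(N)$ and let
$M := N \rest (I(N) \setminus \{a\})$. Fix $t \in [I(M)]^{n-1}$, and put
$z := t \cup \{a\}$ and $Y := I(M) \setminus t$. For $i \in Y$, the set
$s_i := t \cup \{a,i\}$ has the faces $z$ and $t_i := t \cup \{i\}$, and
$n-1 \ge 2$ further faces, all containing $a$ and $i$. Choose two distinct further
faces $v_i$ and $w_i$.

Let $\bar d$ list $a$ and the points $x_u,y_u$ for all $u \ne z$ with $a \in u$.
Obtain $\bar d'$ from $\bar d$ by replacing each $x_{w_i}$ with
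$x_{w_i} + e_{v_i}$. Let $p$ and $q$ be the types of $\bar d$ and $\bar d'$ over
$M$ in $N$.

For finite $F \subseteq Y$, define maps $g_F, h_F : N \to N$ fixing the indices by
the following shifts, all other shifts being $0$:
\begin{align*}
g_F &: \quad \gamma_z = \textstyle\sum_{i \in F} e_{v_i}, \qquad
  \gamma_{w_i} = e_{v_i} \ \ (i \in F); \\
h_F &: \quad \gamma_z = \textstyle\sum_{i \in F} e_{v_i}, \qquad
  \gamma_{w_i} = e_{v_i} \ \ (i \in Y), \qquad
  \gamma_{t_i} = e_{v_i} \ \ (i \in Y \setminus F).
\end{align*}
In both cases each nonzero coordinate belongs to the equation of a flag
$(s_i,v_i)$, and each such equation receives zero or two of them. By \eqref{eq},
$g_F$ and $h_F$ are automorphisms of $N$.

The map $g_F$ fixes $M$. For large enough $F$, it takes any given finite subtuple
of $\bar d$ to the corresponding subtuple of $\bar d'$. So $p^J = q^J$ for finite
$J$. The map $h_F$ takes $\bar d$ to $\bar d'$. For large enough $F$, it fixes any
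given finite $B \subseteq M$. So $p \rest B = q \rest B$.

Finally, suppose that an embedding of $N$ into an extension of $N$ fixes $M$ and
takes $\bar d$ to $\bar d'$. It fixes all indices. Its shifts satisfy
$\epsilon_{v_i} = 0$, $\gamma_{w_i} = e_{v_i}$, and $\gamma_u = 0$ for the faces
$u \ne z, w_i$ of $s_i$. So \eqref{eq} at $(s_i,v_i)$ gives $\gamma_z(v_i) = 1$
for every $i \in Y$. But $\gamma_z$ has only finitely many nonzero coordinates.
Hence $p \ne q$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 4.1]{BV18} extends a solution (a section with twist
$0$) from an arbitrary set of stalks to a full substructure. The extension
property it invokes covers only the stalks over a set of the form $[J]^n$. The
example shows that leaving out the single stalk $G^*_z$ can prevent such an
extension.
\end{remark}

\section{The type-full good frame}

In this section and the next, $\lambda \le \theta$ is an infinite cardinal, and
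models have size $\lambda$ unless stated otherwise. Forking will be read off from
the new indices that an element requires.

\begin{defin}\label{sigma-def}
Let $M \le N$ and $a \in N$. If $a \in G^*_u$ with $u \not\subseteq I(M)$, let
$\sigma(a/M) := u \setminus I(M)$. Otherwise, let
$\sigma(a/M) := \supp(a) \setminus I(M)$, computed with a section adapted to $M$.
\end{defin}

In the second case the section could matter only for $a \in G^*_u$ with
$u \subseteq I(M)$. But another choice of $x_u \in M$ changes $a - x_u$ by an
element of $G(M)$, and this does not affect the coordinates
$v \not\subseteq I(M)$. So $\sigma(a/M)$ is a well-defined finite set. It does not
change when $N$ is enlarged, and embeddings respect it.

\begin{lemma}\label{sigma}
Let $M \le M' \le N$ and $a \in N$.
\begin{enumerate}
\item If $a \in M'$, then $\sigma(a/M) \subseteq I(M')$.
\item There is $M_a$ with $M \le M_a \le N$, $a \in M_a$, and
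$I(M_a) = I(M) \cup \sigma(a/M)$.
\item If $\sigma(a/M) \cap I(M') = \emptyset$, then $\sigma(a/M') = \sigma(a/M)$.
If also $a \notin M$, then $a \notin M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), compute $\sigma(a/M)$ in $M'$. For (2), take a section adapted to $M$,
with $x_u = a$ in the first case of Definition \ref{sigma-def}, and let
$M_a := N \rest (I(M) \cup \supp(a))$. For (3), in the first case we still have
$u \not\subseteq I(M')$, and in the second we use a section adapted to both $M$
and $M'$. If $a \notin M$, then $\sigma(a/M) \ne \emptyset$ by (2), so
$a \notin M'$ by (1).
\end{proof}

\begin{defin}
For $M_0 \le M \le N$ and $a \in N \setminus M$, say that $\gtp(a/M;N)$ \emph{does
not fork over $M_0$} if $\sigma(a/M_0) \cap I(M) = \emptyset$. Call this relation
$\s_\lambda$.
\end{defin}

Since embeddings respect $\sigma$, the set $\sigma(a/M_0) \cap I(M)$ depends only
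on the type of $a$ over $M$. So $\s_\lambda$ is well defined and
isomorphism-invariant.

\begin{theorem}\label{frame}
$\s_\lambda$ is a type-full good $\lambda$-frame on $\K^n$.
\end{theorem}
\begin{proof}
Amalgamation, joint embedding and no maximal models were noted in Section
\ref{amalgams}.

\emph{Stability.} Given $a \in N \ge M$, take a section adapted to $M$. The finite
premodel $A := N \rest \supp(a)$ is disjoint from $M$ over
$B := N \rest (\supp(a) \cap I(M))$. By Theorem \ref{unique}, $\gtp(a/M;N)$ is
determined by $B$ and the isomorphism type of $(A,a)$ over $B$. There are at most
$\lambda$ possibilities for these.

\emph{Monotonicity} and \emph{continuity} follow at once from the definition and
Lemma \ref{sigma}(3).

\emph{Extension.} Given $a \in N \setminus M_0$ and $M \ge M_0$, amalgamate $N$
and $M$ disjointly over $M_0$. Then $\sigma(a/M_0) \subseteq I(N) \setminus I(M_0)$
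misses $I(M)$, and $a \notin M$.

\emph{Uniqueness.} If $\gtp(a/M;N)$ does not fork over $M_0$, then $(M_0)_a$ and
$M$ are disjoint over $M_0$. So Corollary \ref{stationary} applies to any two
nonforking extensions of one type over $M_0$.

\emph{Local character.} Given $a \in N \setminus M_\delta$, take a section of $N$
adapted to all $M_i$, $i \le \delta$. Pick $i < \delta$ with
$\supp(a) \cap I(M_\delta) \subseteq I(M_i)$. Then
$\sigma(a/M_i) \subseteq \supp(a) \setminus I(M_i)$ misses $I(M_\delta)$.

\emph{Symmetry.} If $a_1 \in M_1$ and $\gtp(a_2/M_1;N)$ does not fork over $M_0$,
then $\sigma(a_1/M_0) \cap \sigma(a_2/M_0) = \emptyset$ by Lemma \ref{sigma}(1).
So $M_2 := (M_0)_{a_2}$ works.
\end{proof}

The next result is a case of Vasey's canonicity theorem \cite[9.7]{Vas16}, but the
finiteness of $\sigma$ gives it directly.

\begin{theorem}\label{canon}
Every type-full good $\lambda$-frame $\ts$ on $\K^n$ equals $\s_\lambda$.
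\end{theorem}
\begin{proof}
Both frames have extension and uniqueness, so it suffices to show that
$\ts$-nonforking implies $\s_\lambda$-nonforking. Suppose that $p = \gtp(a/M;N)$
does not $\ts$-fork over $M_0$, but that $i \in \sigma(a/M_0) \cap I(M)$. Take
embeddings $f_j : M \to M^+$ over $M_0$, for $j < \omega$, whose images are
pairwise disjoint over $M_0$. Let $b$ realize the $\ts$-nonforking extension of
$p \rest M_0$ to $M^+$. By invariance, monotonicity and uniqueness for $\ts$, the
type of $b$ over $f_j[M]$ is $f_j(p)$. So the finite set $\sigma(b/M_0)$ contains
all of the distinct indices $f_j(i)$, a contradiction.
\end{proof}

\section{Uniqueness triples and success}

It remains to place $\s_\lambda$ relative to Shelah's dividing lines. Definition
\ref{succ-def} applies, since $\K^n$ is categorical in $\lambda$ by Remark
\ref{categ}.

\begin{theorem}\label{triples}
Let $M \le N$ and $a \in N \setminus M$.
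\begin{enumerate}
\item If $\lambda < \theta$ and $I(N) = I(M) \cup \sigma(a/M)$, then $(a,M,N)$ is
a uniqueness triple. Hence $\s_\lambda$ is weakly successful.
\item If $\lambda = \theta$, then $(a,M,N)$ is not a uniqueness triple. Hence
$\s_\theta$ is not weakly successful.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M_1 \ge M$. In any disjoint amalgam of $N$ and $M_1$ over $M$, the type of
$a$ over $M_1$ does not fork over $M$.

(1) Here the converse also holds, because $I(N) \setminus I(M) = \sigma(a/M)$. So
the nonforking amalgams are exactly the disjoint ones. These exist, and they are
all equivalent by Theorem \ref{unique} applied to an enumeration of $N$ of length
$\lambda$. By Lemma \ref{sigma}(2), every nonalgebraic type has such a triple.

(2) If $M_1 \ne M$, Theorem \ref{nonunique} gives two inequivalent disjoint
amalgams.
\end{proof}

\begin{theorem}\label{successful}
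If $\lambda < \theta$, then $\s_\lambda$ is successful.
\end{theorem}
\begin{proof}
We first show that $\NF(M_0,M_1,M_2,M_3)$ holds whenever $M_1, M_2 \le M_3$ are
disjoint over $M_0$. Take a section of $M_3$ adapted to $M_0$, $M_1$ and $M_2$.
List $I(M_1) \setminus I(M_0)$ without repetition as $\seq{d_i : i < \alpha}$. For
$i \le \alpha$, put
\[
N_{1,i} := M_3 \rest \bigl( I(M_0) \cup \{d_j : j < i\} \bigr), \qquad
N_{2,i} := M_3 \rest \bigl( I(M_3) \setminus \{d_j : i \le j < \alpha\} \bigr).
\]
Since $\sigma(d_i/N_{1,i}) = \{d_i\}$, Theorem \ref{triples} makes
$(d_i,N_{1,i},N_{1,i+1})$ a uniqueness triple. Since $d_i \notin I(N_{2,i})$, the
type of $d_i$ over $N_{2,i}$ does not fork over $N_{1,i}$. So these chains witness
$\NF$.

Now let $P \le P'$ have size $\lambda^+$, and take a section of $P'$ adapted to
$P$. Write $I(P')$ as a continuous increasing union of sets $J_i$
($i < \lambda^+$) of size $\lambda$, with $|J_0 \cap I(P)| = \lambda$. Put
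$P'_i := P' \rest J_i$ and $P_i := P' \rest (J_i \cap I(P))$. Then $P'_i$ and
$P_{i+1}$ are disjoint over $P_i$, so $P \le^{\NF} P'$ by the first paragraph.
Thus $\le^{\NF}$ is just $\le$ on $\K^n_{\lambda^+}$, and it is smooth because
$\K^n$ is an AEC.
\end{proof}

\begin{theorem}\label{goodplus}
$\s_\lambda$ is $\goodp$ for every $\lambda \le \theta$.
\end{theorem}
\begin{proof}
Suppose that $M_i$, $N_i$, $p$ and $a_{i+1}$ are as in Definition
\ref{succ-def}(\ref{goodp-def}). By Lemma \ref{sigma}(1) and nonforking,
$\sigma(a_{i+1}/M_0) \subseteq I(M_{i+2}) \setminus I(M_{i+1})$. So these
$\lambda^+$ sets are pairwise disjoint. Each of them meets $I(N_0)$, since
otherwise the type of $a_{i+1}$ over $N_0$ would be a nonforking extension of $p$.
This contradicts $|I(N_0)| = \lambda$.
\end{proof}

\end{document}
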